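\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ome}{\omega_{\varepsilon}}
\newcommand{\vpe}{\varphi_{\varepsilon}}
\newcommand{\omo}{\omega_{\mathrm o}}
\newcommand{\omoe}{\omega_{\mathrm o,\varepsilon}}
\newcommand{\euc}{\omega_{\mathrm{euc}}}
\newcommand{\ddc}{dd^c}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\B}{\mathbb B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Cone singularities via a local Schwarz lemma]
{Cone singularities along normal crossing divisors via a local Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

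\begin{abstract}
We give a short proof of the theorem of Campana, Guenancia and P\u aun that the
solution of a Monge-Amp\`ere equation with klt poles along a simple normal
crossing divisor has cone singularities. It works for all angles in $(0,2\pi)$.
The second order estimate comes from Bochner's formula for one holomorphic
function and the maximum principle. No curvature bound for a cone metric and no
linear theory on conic spaces is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\om)$ be a compact connected K\"ahler manifold of dimension $n$, and let
\[D=\sum_{j\in J}(1-\tau_j)Y_j,\qquad 0<\tau_j<1,\]
where the $Y_j$ are smooth hypersurfaces with simple normal crossings. Put
$X_0=X\setminus\bigcup Y_j$. Given $p\in X$, number the components through $p$
as $Y_1,\dots,Y_d$, and take coordinates centered at $p$ in which $Y_k=(z^k=0)$
for $k\le d$. Set $\beta_k=\tau_k$ for $k\le d$ and $\beta_k=1$ for $k>d$. A
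K\"ahler metric $\om'$ on $X_0$ has \emph{cone singularities along $D$} if, near
every $p$,
\begin{equation}\label{cone}
C^{-1}\omo\le\om'\le C\omo,\qquad\text{where}\quad
\omo=\sum_{k=1}^n\frac{\ii dz^k\wedge d\bar z^k}{|z^k|^{2(1-\beta_k)}}.
\end{equation}

Choose hermitian line bundles $(L_j,h_j)$ with sections $s_j$ defining $Y_j$.
Prescribing the Ricci curvature of such a metric leads to the equation
\[(\om+\ddc\vp)^n=e^{f+\lambda\vp}\mu_D,\qquad
\mu_D=\frac{\om^n}{\prod_{j}|s_j|^{2(1-\tau_j)}},\leqno{\mathrm{(MA)}}\]
for a bounded $\om$-psh function $\vp$. Here $f\in C^\infty(X)$, and if
$\lambda=0$ it is assumed that $\int_Xe^f\mu_D=\int_X\om^n$. For $\lambda\ge0$
there is a unique solution, up to a constant when $\lambda=0$. We write
$\ddc=\ii\partial\bar\partial$; another normalization would only multiply
$\lambda$ by a positive factor.

The purpose of this note is to give a simple proof of the following result.

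\begin{thma}[Main Theorem]
Let $\lambda\ge0$ and $0<\tau_j<1$, and let $\vp$ be the solution of
$\mathrm{(MA)}$. Then $\om+\ddc\vp$ is a smooth K\"ahler metric on $X_0$ with
cone singularities along $D$.
\end{thma}

For $\tau_j\le1/2$ this is the Main Theorem of Campana, Guenancia and P\u aun
\cite{CGP}. They construct smooth approximations of a global cone metric, and
the bulk of their proof bounds the bisectional curvature of these approximations
from below. Guenancia and P\u aun \cite{GP} removed the restriction on the
angles by refining this computation and compensating the unbounded terms with an
auxiliary weight. The case of a smooth divisor was treated by Brendle \cite{Bre}
(Ricci-flat metrics, small angles) and by Jeffres, Mazzeo and Rubinstein
\cite{JMR}, using linear theory in conic H\"older spaces; see also Donaldson
\cite{Don}.

Two later proofs are closest to the one given here. Yao \cite{Yao}, for a smooth
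divisor, starts from the Chern-Lu estimate and then argues locally, by an
Aubin-Yau inequality for a slightly smaller angle and a Moser iteration. Datar
and Song \cite{DS} bound the metric from below one component at a time, and then
read the upper bound off the equation. Their note is brief, but it is a reduction
to the case of a smooth divisor: it uses the existence of conic
$C^{2,\alpha,\beta}$ solutions in that case, and the curvature bound of Li and
Rubinstein \cite[Appendix]{JMR}.

\medskip

Our approach is the following. Since the volume form is prescribed,
\eqref{cone} amounts to the $n$ scalar inequalities
\[|dz^k|^2_{\om'}\le C|z^k|^{2(1-\beta_k)}.\]
We regularize (MA) as in \cite{CGP}, replacing $|s_j|^2$ by $\ep^2+|s_j|^2$, and
prove the regularized inequalities for the smooth solutions $\ome$. Two
observations make this possible.
\begin{itemize}
\item Changing $h_j$ only changes $f$. So, \emph{before} regularizing, we may
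arrange that $|s_k|=|z^k|$ near the given point $p$. The contribution of $Y_k$
to $\Ric\ome$ is then $(1-\tau_k)\ddc\log(\ep^2+|z^k|^2)$, a multiple of
$\ii dz^k\wedge d\bar z^k$.
\item Bochner's formula for $\log|dz^k|^2_{\ome}$ evaluates the Ricci form on the
gradient direction of $z^k$. In that direction a multiple of
$\ii dz^k\wedge d\bar z^k$ is equal to its full trace. Hence the singular terms
cancel exactly in the Laplacian of
$\log\big(|dz^k|^2_{\ome}/(\ep^2+|z^k|^2)^{1-\tau_k}\big)$.
\end{itemize}
The maximum principle on a ball then finishes the proof.

To our knowledge this combination is new; the other devices are not. The
preliminary bound $\om\le C\ome$ is the Chern-Lu estimate \cite{Lu}, used for cone
metrics in \cite{JMR} and for the regularized equation in \cite{CDS,Yao}. The
localization is that of the Ahlfors-Schwarz lemma \cite{Ahl}. Absorbing a singular
Ricci term into the test function is in the spirit of \cite{Pau}, and powers of
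$\ep^2+|z|^2$ serve as auxiliary functions in \cite{GP,Yao}. The results we use
without proof are listed in \S\ref{facts}. They are general facts on
Monge-Amp\`ere equations, which \cite{CGP} relies on as well, and none of them
gives second order information near $D$.

\medskip

The same proof allows a non-smooth weight, as in \cite[Theorem B]{CGP}. This
covers $\lambda<0$, hence also the estimate of \cite[Theorem A]{GP}.

\begin{thmb}
Let $0<\tau_j<1$, let $\psi$ be a bounded quasi-psh function, and let $\vp$ be a
bounded $\om$-psh function with $(\om+\ddc\vp)^n=e^{-\psi}\mu_D$. Then
$\om'=\om+\ddc\vp$ satisfies \eqref{cone} near every point, in the sense of
currents on $X_0$.
\end{thmb}

\section{Laplacian estimates from Bochner's formula}

All metrics in this section are smooth. For a K\"ahler metric
$\om'=\ii\sum g_{k\bar l}\,dw^k\wedge d\bar w^l$ and a $(1,0)$-form $\xi$, we write
\[\Delta'=\tr_{\om'}\ddc,\qquad \Ric\om'=-\ddc\log\det(g_{k\bar l}),\qquad
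|\xi|^2_{\om'}=\tr_{\om'}(\ii\xi\wedge\bar\xi).\]
We denote by $\B$ the unit ball of $\mathbb C^n$, and put $\euc=\ddc\|z\|^2$. The
heart of the paper is the following local estimate.

\begin{prop}\label{local}
Let $\om'$ be a K\"ahler metric and $\sigma$ a holomorphic function, both defined
near $\overline\B$, with $|\sigma|\le1$ on $\B$. Let $\ep,\tau\in(0,1]$ and put
$q=\ep^2+|\sigma|^2$. Assume that on $\B$, for some $K>0$,
\begin{enumerate}
\item[$(i)$] $\euc\le K\om'$;
\item[$(ii)$] $\Ric\om'\ge-K\om'+(1-\tau)\,\ddc\log q$.
\end{enumerate}
Then $|d\sigma|^2_{\om'}\le Cq^{1-\tau}$ on $\frac12\B$, where $C$ depends only on
$n$, $K$ and $\tau$.
\end{prop}

Assumption $(i)$ will be supplied by the classical Chern-Lu estimate, which we
reprove for completeness.

\begin{prop}\label{global}
Let $\om'=\om+\ddc\phi$ be a K\"ahler metric on $X$ with $|\phi|\le K$ and
$\Ric\om'\ge-K(\om+\om')$. Then $\om\le C\om'$, where $C$ depends only on
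$(X,\om)$ and $K$.
\end{prop}

Both propositions follow from one form of Bochner's formula.

\begin{lemm}\label{bochner}
Let $\om'$ be a K\"ahler metric, $\sigma$ a holomorphic function, and $x$ a point
where $d\sigma\ne0$. Suppose that at $x$ we have
$\Ric\om'\ge-\theta+b\,\ii d\sigma\wedge d\bar\sigma$, where $\theta\ge0$ is a
$(1,1)$-form and $b\in\mathbb R$. Then, at $x$,
\[\Delta'\log|d\sigma|^2_{\om'}\ge-\tr_{\om'}\theta+b\,|d\sigma|^2_{\om'}.\]
\end{lemm}

\begin{proof}
Take coordinates $w$ centered at $x$ with $g_{k\bar l}=\delta_{kl}+O(|w|^2)$ and
$d\sigma(x)=t\,dw^1$, $t>0$. Put
$N=|d\sigma|^2_{\om'}=\sum g^{k\bar l}\sigma_k\overline{\sigma_l}$, where subscripts
on $\sigma$ denote derivatives. At $x$ we have
\[N=t^2,\qquad \partial_mN=t\,\sigma_{1m},\qquad
\Delta'N=\sum_{k,m}|\sigma_{km}|^2-t^2\sum_m\partial_m\partial_{\bar m}g_{1\bar1}.\]
By the K\"ahler condition,
$-\sum_m\partial_m\partial_{\bar m}g_{1\bar1}
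=-\sum_m\partial_1\partial_{\bar1}g_{m\bar m}$, which at $x$ is the coefficient
$R_{1\bar1}$ of $\Ric\om'$. Therefore
\[\Delta'\log N=R_{1\bar1}+t^{-2}\sum_{k\ge2}\sum_m|\sigma_{km}|^2
\ge-\theta_{1\bar1}+bt^2\ge-\tr_{\om'}\theta+bt^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Put $u=q^{\tau-1}|d\sigma|^2_{\om'}$ and $\eta=1-\|z\|^2$. Direct differentiation
gives
\begin{align*}
\ddc\log q&=\ep^2q^{-2}\,\ii d\sigma\wedge d\bar\sigma,\\
\ddc q^\tau&=\tau q^{\tau-2}(\ep^2+\tau|\sigma|^2)\,\ii d\sigma\wedge d\bar\sigma
\ \ge\ \tau^2q^{\tau-1}\,\ii d\sigma\wedge d\bar\sigma,\\
-\ddc\log\eta&=\eta^{-1}\euc+\eta^{-2}\ii\partial\eta\wedge\bar\partial\eta
\ \le\ \eta^{-2}\euc.
\end{align*}
By the first line and $(ii)$, Lemma \ref{bochner} applies wherever $u>0$, with
$\theta=K\om'$ and $b=(1-\tau)\ep^2q^{-2}$. It yields
\[\Delta'\log|d\sigma|^2_{\om'}\ge-nK+(1-\tau)\Delta'\log q.\]
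Together with the traces of the other two lines and $(i)$, this gives
\begin{equation}\label{three}
\Delta'\log u\ge-nK,\qquad \Delta'q^\tau\ge\tau^2u,\qquad
\Delta'\log\eta\ge-nK\eta^{-2}.
\end{equation}
The function $G=\eta^2u\,e^{q^\tau}$ is continuous on $\overline\B$ and vanishes on
the boundary. We may assume $G\not\equiv0$, so that it has a positive maximum at
some $x\in\B$. By \eqref{three}, at $x$,
\[0\ge\Delta'\log G\ge\tau^2u-nK-2nK\eta^{-2}.\]
Thus $\eta^2u\le3nK\tau^{-2}$ at $x$. Since $0\le q^\tau\le2$, we get
$\eta^2u\le G(x)\le3e^2nK\tau^{-2}$ on all of $\B$. Finally, $\eta\ge3/4$ on
$\frac12\B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
There is a constant $B>0$, depending only on $(X,\om)$, such that every nonzero
$(1,0)$-covector at any $x\in X$ equals $d\sigma(x)$ for a local holomorphic
function $\sigma$ with $\ddc\log|d\sigma|^2_\om\le B\om$ at $x$. Indeed, cover $X$
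by finitely many closed coordinate balls and take $\sigma=\sum c_kw^k$ linear. The
form $\ddc\log|d\sigma|^2_\om$ depends continuously on $x$ and on
$[c]\in\mathbb P^{n-1}$, so it is bounded.

Put $A=K+B+1$. The function
\[H(x,\xi)=\log|\xi|^2_{\om'}-\log|\xi|^2_\om-A\phi(x)\]
of a nonzero covector $\xi$ at $x$ is invariant under scaling of $\xi$, so it has
a maximum, at $(x_0,\xi_0)$ say. Choose $\sigma$ as above with
$d\sigma(x_0)=\xi_0$, and let $T=\tr_{\om'}\om(x_0)$. The function
$x\mapsto H(x,d\sigma(x))$ has a local maximum at $x_0$, and
$\Delta'\phi(x_0)=n-T$. Lemma \ref{bochner}, with $\theta=K(\om+\om')$ and $b=0$,
gives
\[0\ge-K(T+n)-BT-A(n-T)=T-n(A+K).\]
As $|\xi_0|^2_{\om'}\le T|\xi_0|^2_\om$, we obtain $H\le\log(n(A+K))+AK$. So
$|\xi|^2_{\om'}\le C|\xi|^2_\om$ for all $\xi$, with $C=n(A+K)e^{2AK}$. By duality,
$\om\le C\om'$.
\end{proof}

\section{The regularized equations}\label{reg}

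\subsection{Standard facts}\label{facts}

Besides linear interior elliptic estimates, we use the following results.

\begin{enumerate}
\item[(F1)] \emph{Smooth solutions} \cite{Aub,Yau}. If $\lambda\ge0$ and $\mu$ is a
smooth positive volume form with $\int_X\mu=\int_X\om^n$, there is
$\phi\in C^\infty(X)$ with $\om+\ddc\phi>0$ and
$(\om+\ddc\phi)^n=e^{\lambda\phi}\mu$.

\item[(F2)] \emph{Uniform estimate} \cite{Kol}. When $\lambda=0$, the oscillation of
this solution is bounded in terms of $(X,\om)$, $r$ and an upper bound for
$\|\mu/\om^n\|_{L^r(\om^n)}$, for any $r>1$.

\item[(F3)] \emph{Weak solutions}. The Monge-Amp\`ere measure of a bounded psh
function does not charge proper analytic subsets, and it is weakly continuous
under locally uniform convergence \cite{BT}. Two bounded $\om$-psh functions on $X$
with the same Monge-Amp\`ere measure differ by a constant \cite{Blo03}. For
$\lambda>0$, (MA) has at most one bounded $\om$-psh solution. (This follows from
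the comparison principle
$\int_{\{u<v\}}(\om+\ddc v)^n\le\int_{\{u<v\}}(\om+\ddc u)^n$ of \cite{GZ}, which
forces $\{u<v\}$ to have measure zero if $u$ and $v$ are solutions.)

\item[(F4)] \emph{Evans-Krylov estimate} \cite[Theorem 5.1]{Blo12}. Consider smooth
strictly psh functions $u$ on an open subset of $\mathbb C^n$. Uniform bounds for
$\Delta u$ and for the $C^1$ norms of $u$ and $\log\det(u_{k\bar l})$ imply a uniform
$C^{2,\alpha}$ bound on each compact subset, for some $\alpha>0$.
\end{enumerate}

\subsection{The approximate solutions}

We may assume $\int_Xe^f\mu_D=\int_X\om^n$ also when $\lambda>0$, by replacing
$(f,\vp)$ with $(f+\lambda c,\vp-c)$ for a suitable constant $c$. For $0<\ep\le1$
put
\[\mu_\ep=\frac{e^{f+c_\ep}\,\om^n}{\prod_j(\ep^2+|s_j|^2)^{1-\tau_j}},\]
where the constant $c_\ep$ is fixed by $\int_X\mu_\ep=\int_X\om^n$. By normal
crossings, $\mu_D/\om^n\in L^r$ for any $r>1$ with $r(1-\tau_j)<1$ for all $j$. By
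dominated convergence $c_\ep$ is bounded and tends to $0$, and $\mu_\ep/\om^n$ is
bounded in $L^r$. By (F1) there are K\"ahler metrics $\ome=\om+\ddc\vpe$ with
\[\ome^n=e^{\lambda\vpe}\mu_\ep.\leqno{(\mathrm{MA}_\ep)}\]
If $\lambda=0$ we normalize by $\sup\vpe=0$. From now on, $C$ denotes various
constants independent of $\ep$.

\begin{prop}\label{approx}
The metrics $\ome$ have the following properties.
\begin{enumerate}
\item[$(a)$] $|\vpe|\le C$ and $\om\le C\ome$.
\item[$(b)$] $\Ric\ome\ge-C\ome$, and for each $j\in J$,
\[\Ric\ome\ge-C\ome+(1-\tau_j)\,\ddc\log(\ep^2+|s_j|^2).\]
\item[$(c)$] Along a sequence $\ep\to0$, $\ome\to\om+\ddc\vp$ as currents on $X_0$.
\item[$(d)$] This convergence is smooth on compact subsets of $X_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho_\ep$ solve $(\om+\ddc\rho_\ep)^n=\mu_\ep$ with $\sup\rho_\ep=0$. By (F2),
$|\rho_\ep|\le C$. If $\lambda=0$, then $\vpe=\rho_\ep$. If $\lambda>0$, comparing
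the two equations shows that $\vpe\le0$ at a maximum point of $\vpe-\rho_\ep$, and
$\vpe\ge0$ at a minimum point. In both cases $|\vpe|\le C$.

Applying $-\ddc\log$ to $(\mathrm{MA}_\ep)$ gives
\begin{equation}\label{ric}
\Ric\ome=\Ric\om-\ddc f+\lambda\om-\lambda\ome
+\sum_j(1-\tau_j)\,\ddc\log(\ep^2+|s_j|^2).
\end{equation}
Each term of the last sum is at least $-C\om$. Indeed,
$t\mapsto\log(\ep^2+e^t)$ is convex with derivative in $[0,1]$, and outside $Y_j$
the form $\ddc\log|s_j|^2$ is minus the smooth curvature form of $h_j$; the bound
extends to $Y_j$ by continuity. Hence $\Ric\ome\ge-C(\om+\ome)$, and Proposition
\ref{global} completes the proof of $(a)$. Using $\om\le C\ome$ in \eqref{ric}, and
keeping at most one term of the sum, we get $(b)$.

On a compact subset of $X_0$ we have $\ome^n\le C\om^n$, hence
$C^{-1}\om\le\ome\le C\om$ by $(a)$. So $\vpe$ and $\Delta_\om\vpe$, and therefore
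$d\vpe$, are locally uniformly bounded on $X_0$. A subsequence of $(\vpe)$ converges
locally uniformly on $X_0$. The limit is bounded and $\om$-psh, so it extends to a
bounded $\om$-psh function on $X$. By (F3), this function solves (MA) on $X_0$,
hence on $X$, and so it differs from $\vp$ by a constant. This proves $(c)$.
Finally, (F4) applies to local potentials of $\ome$ on $X_0$, and the Schauder
estimates then give $(d)$.
\end{proof}

\section{From the local estimate to cone singularities: proof of the Main Theorem}
\label{main}

Fix $p\in X$, and let $z^k$ and $\beta_k$ be as in the introduction. After a
dilation, which changes $\omo$ by bounded factors, we may assume that the chart
contains $\overline\B$ and meets no $Y_j$ other than $Y_1,\dots,Y_d$.

\subsection{Choice of the hermitian metrics}
For $k\le d$, the section $s_k/z^k$ is a holomorphic frame of $L_k$ on the chart.
Choose $v_k\in C^\infty(X)$ equal to $\log|s_k/z^k|^2_{h_k}$ near $\overline\B$.
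Replace $h_k$ by $e^{-v_k}h_k$, and $f$ by $f-\sum_{k\le d}(1-\tau_k)v_k$. The
measure $e^f\mu_D$ is unchanged, hence so are the equation (MA) and its solution
$\vp$. But now
\begin{equation}\label{flat}
|s_k|^2=|z^k|^2\quad\text{near }\overline\B,\qquad k=1,\dots,d.
\end{equation}
Let $\ome$ be the metrics of Section \ref{reg} for these new data. They depend on
$p$, but their limit $\om+\ddc\vp$ does not.

\subsection{The lower bound}
For each $k=1,\dots,n$ we apply Proposition \ref{local} with $\om'=\ome$,
$\sigma=z^k$ and $\tau=\beta_k$. Assumption $(i)$ follows from Proposition
\ref{approx}$(a)$. Assumption $(ii)$ is the first inequality of Proposition
\ref{approx}$(b)$ if $k>d$, and by \eqref{flat} it is the second one if $k\le d$.
The constant $K$ is independent of $\ep$. Thus
\[|dz^k|^2_{\ome}\le C(\ep^2+|z^k|^2)^{1-\beta_k}\quad\text{on }\tfrac12\B.\]
In terms of
\[\omoe=\sum_{k=1}^n\frac{\ii dz^k\wedge d\bar z^k}{(\ep^2+|z^k|^2)^{1-\beta_k}},\]
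these inequalities say that $\tr_{\ome}\omoe\le C$. Hence $\omoe\le C\ome$ on
$\frac12\B$.

\subsection{The upper bound and the limit}
By $(\mathrm{MA}_\ep)$, \eqref{flat} and $|\vpe|\le C$, we have
$\ome^n\le C\omoe^n$ on $\B$. On $\frac12\B$, the eigenvalues of $\ome$ with respect
to $\omoe$ are therefore at least $C^{-1}$ and have product at most $C$. So each of
them is bounded above, and
\begin{equation}\label{twosided}
C^{-1}\omoe\le\ome\le C\omoe\quad\text{on }\tfrac12\B.
\end{equation}
Let $\ep\to0$ along the sequence of Proposition \ref{approx}$(c)$. We obtain
\[C^{-1}\omo\le\om+\ddc\vp\le C\omo\quad\text{on }\tfrac12\B\cap X_0,\]
and $\om+\ddc\vp$ is smooth on $X_0$ by Proposition \ref{approx}$(d)$. Finitely many
such balls cover $X$, so Theorem A is proved.\qed

\section{Quasi-psh weights and the log-Fano case}

\begin{proof}[Proof of Theorem B]
The equation is (MA) with $\lambda=0$ and the non-smooth function $f=-\psi$. Fix
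$p$ and arrange \eqref{flat}; this adds a smooth function to $\psi$. Choose $A>0$
such that $\psi$ is $A\om$-psh. By Demailly's regularization theorem
\cite{Dem}, in the form given in \cite{BK}, $\psi$ is the decreasing limit of
smooth $A\om$-psh functions $\psi_m$, $m\ge1$. They are uniformly bounded, since
$\psi\le\psi_m\le\psi_1$. For $\ep=1/m$, define $\mu_\ep$ with $-\psi_m$ in place
of $f$. By dominated convergence, $c_\ep\to0$ and $\mu_\ep\to e^{-\psi}\mu_D$ in
$L^1$.

The constants in Proposition \ref{approx}$(a)$, $(b)$ and in \eqref{twosided} depend
on $f$ only through $\sup|f|$ and an upper bound for $\ddc f$ in \eqref{ric}. Both
are uniform for $f=-\psi_m$, so these estimates still hold. The proof of
Proposition \ref{approx}$(c)$ is also unchanged. Letting $\ep\to0$ in
\eqref{twosided} gives \eqref{cone} in the sense of currents.
\end{proof}

If $\vp$ is a bounded $\om$-psh solution of (MA) with $\lambda<0$, then
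$\psi=|\lambda|\vp-f$ is bounded and quasi-psh, so Theorem B applies. In particular
\eqref{cone} holds for every K\"ahler-Einstein current with bounded potential on a
log-Fano pair $(X,D)$ as above.

\section{Further comments}

Proposition \ref{local} does not require $(\sigma=0)$ to be smooth, and Section
\ref{reg} uses normal crossings only for the integrability of $\mu_D$. So part of
Theorem A holds for arbitrary nonzero sections $s_j$, provided that
$\mu_D/\om^n\in L^r$ for some $r>1$. Let $\sigma$ be the expression of $s_j$ in a
holomorphic frame near a point $p$, scaled so that $|\sigma|\le1$. Choosing $h_j$
with $|s_j|=|\sigma|$ near $p$, the argument of Section \ref{main} gives, on $X_0$
near $p$,
\[\om+\ddc\vp\ \ge\ C^{-1}\Big(\om+
\frac{\ii d\sigma\wedge d\bar\sigma}{|\sigma|^{2(1-\tau_j)}}\Big).\]
The role of normal crossings is to ensure that these lower bounds account for the
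whole volume form, which is what yields the upper bound.

\end{document}
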